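\documentclass[10pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hQ}{\widehat Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ga}{\Gamma}
\newcommand{\bGa}{\overline\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

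\title{On the Duality of Transboundary Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of K.~Rajala on the duality of Schramm's transboundary modulus in general planar domains. In every domain, the family of curves joining two opposite sides of a quadrilateral is exactly dual to the family of those conjugate curves that cross only a fixed countable set of boundary components. Hence the product of the two conjugate moduli is always at least one, and it equals one in every countably connected domain. For a circle domain, we prove that duality holds if and only if every conformal map that takes the boundary circles to circles or points is a M\"obius transformation. The main tool is a construction of potentials by chains.
\end{abstract}

\maketitle

\section{Introduction}

Duality is one of the basic properties of conformal modulus. If $Q$ is a Jordan region with sides $E_1,E_2,F_1,F_2$ in cyclic order, and $\Ga_i(Q)$ is the family of curves joining $E_i$ to $F_i$ inside $Q$, then
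\begin{equation}\label{eq:duality}
\Mod_2\Ga_1(Q)\cdot\Mod_2\Ga_2(Q)=1,
\end{equation}
see \cite{AB}. The identity converts upper bounds for modulus into lower bounds, and a weak form of it is central to the uniformization of metric surfaces \cite{Raj17}. On every metric surface of locally finite area the product is bounded from below \cite{RR}, and the best bound was found by Eriksson-Bique and Poggi-Corradini \cite{EBPC}.

For multiply connected domains, Schramm \cite{Sch} introduced the \emph{transboundary modulus}, in which a curve may pass through a boundary component and pays a weight for doing so. It has become a standard tool in uniformization problems, see for instance \cite{Bonk}, and exponents other than $2$ were recently taken up in \cite{HPR}. In a finitely connected domain, \eqref{eq:duality} holds for transboundary modulus as a consequence of uniformization by squares \cite{Sch}. In infinite connectivity, the usual modulus estimates need geometric assumptions on the complementary components. In his survey \cite[Section 4]{Raj24}, Rajala raises the question of whether duality persists in general domains, where such estimates fail. We show that the lower bound always persists, we identify the family that is truly dual to $\Ga_1(Q)$, and we determine when \eqref{eq:duality} holds.

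Let $\Omega\subset\hC$ be a domain containing $\infty$, let $K=\hC\setminus\Omega$, and let $\cB$ be the set of components of $K$. Collapsing each component to a point gives a topological sphere $\hO=\Omega\cup\cB$. By a \emph{quadrilateral} we mean a closed Jordan region $Q\subset\C$ with $\partial Q\subset\Omega$, with four sides labeled as above. Its image in $\hO$ is $\hQ$. From now on, $\Ga_i(Q)$ consists of the curves in $\hQ$ that join $E_i$ to $F_i$ and meet $\partial Q$ only at their ends, and $\Mod_p$ is the transboundary $p$-modulus, defined in \eqref{eq:mod}. For $\cC\subset\cB$ we put
\[
\Ga_i^{\cC}(Q)=\{\ga\in\Ga_i(Q):\ga\cap\cB\subset\cC\}.
\]
The exponents $p,q\in(1,\infty)$ always satisfy $p^{-1}+q^{-1}=1$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be any domain and $Q$ a quadrilateral. Assume that $p=2$, or that $Q$ is a Euclidean rectangle with its usual sides. Then there is a countable set $\cC_0\subset\cB$ such that, for every countable $\cC$ with $\cC_0\subset\cC\subset\cB$,
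\begin{equation}\label{eq:main}
(\Mod_p\Ga_1(Q))^{\frac1p}\,(\Mod_q\Ga_2^{\cC}(Q))^{\frac1q}=1 .
\end{equation}
\end{theorem}

Nothing is assumed about the number, size or shape of the components. Since $\Ga_2^\cC(Q)\subset\Ga_2(Q)$, the following is immediate.

\begin{corollary}\label{cor:lower}
Under the same assumptions,
\begin{equation}\label{eq:lower}
(\Mod_p\Ga_1(Q))^{\frac1p}\,(\Mod_q\Ga_2(Q))^{\frac1q}\ge1 ,
\end{equation}
with equality if and only if $\Mod_q\Ga_2^\cC(Q)=\Mod_q\Ga_2(Q)$ for some countable $\cC\subset\cB$. In particular, \eqref{eq:duality} holds for every quadrilateral in every countably connected domain.
\end{corollary}

Equality also has a description in terms of conformal maps. Recall that $\Omega$ is a \emph{circle domain} if every $b\in\cB$ is a closed disk or a point. If $f$ is a conformal map on $\Omega$, then $f(b)$ denotes the component of $\hC\setminus f(\Omega)$ that corresponds to $b$.

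\begin{theorem}\label{thm:circle}
Let $\Omega$ be a circle domain and let $\cD\subset\cB$ be the set of its disks. The following are equivalent.
\begin{enumerate}
\item[(a)] Duality \eqref{eq:duality} holds for every quadrilateral.
\item[(b)] $\Mod_2\Ga_i^\cD(Q)=\Mod_2\Ga_i(Q)$ for every quadrilateral $Q$ and $i=1,2$.
\item[(c)] If $f:\Omega\to\hC$ is a conformal embedding and $f(b)$ is a disk or a point for every $b\in\cD$, then $f$ is the restriction of a M\"obius transformation.
\end{enumerate}
\end{theorem}

For $\cD=\emptyset$ this is essentially the description by Ahlfors and Beurling \cite{AB} of the sets that are negligible for extremal distance. Condition (c) asks nothing of the images of the point components. Thus duality implies that $\Omega$ is conformally rigid in the sense of He and Schramm \cite{HS}, meaning that every conformal map onto another circle domain is M\"obius. Property (a) is conformally invariant, so Theorem \ref{thm:circle} applies to every domain that is conformally equivalent to a circle domain. According to the recently announced solution of Koebe's conjecture \cite{OAI1}, all domains are of this kind. Our proofs do not use that result.

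\medskip
\noindent\textbf{Sharpness:} The constant in \eqref{eq:lower} is attained, and there is no reverse inequality with any constant. Indeed, let $Q=[0,1]^2$ and let $K\subset(0,1)^2$ be a Cantor set of area $1-\delta$. The coordinate function $v=y$ in Theorem \ref{thm:capacity} below gives $\Mod_2\Ga_2^\cC(Q)\le\delta$ for every countable $\cC$. By Theorem \ref{thm:main}, $\Mod_2\Ga_1(Q)\ge1/\delta$, and the same holds for $\Ga_2(Q)$. Duality is also strictly stronger than rigidity. There are totally disconnected compact subsets of a line whose complements admit non-M\"obius conformal embeddings \cite{AB}, so that (c) fails, and these complements are rigid by \cite{HS}.

\medskip
The lower bound in \eqref{eq:main} follows the method of \cite{EBPC}, which originates in \cite{EB}. One integrates an admissible density along discrete chains, shows by compactness that fine chains do not spoil the boundary values, and applies the co-area formula to the resulting potential. Integrating along curves would not be enough here. A curve can pass near a component without paying for it, so the potential could oscillate there by much more than the weight. Our chains are allowed to jump across neighborhoods of the components, and this leads to the next formula. We write $\osc_bv=\limsup_{z\to b}v(z)-\liminf_{z\to b}v(z)$, the limits being taken in $\Omega$.

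\begin{theorem}\label{thm:capacity}
Let $Q$ be a rectangle and let $\cC\subset\cB\cap\hQ$ be countable. Then
\[
\Mod_p\Ga_2^\cC(Q)=\inf_v\Big(\int_{Q\cap\Omega}|\nabla v|^p+\sum_{b\in\cC}(\osc_bv)^p\Big),
\]
where $v$ ranges over the bounded locally Lipschitz functions on $Q\cap\Omega$ with $v=0$ on $E_2$ and $v=1$ on $F_2$.
\end{theorem}

We call such a function $v$ a \emph{potential}. It is not controlled at the components outside $\cC$. The closest earlier result is due to Ntalampekos \cite[Theorem 1.2]{Nta26}. It concerns the ordinary modulus of the curves that meet a compact set in countably many points, and continuous potentials. The two claims in Section \ref{sec:approx} are weighted counterparts of Lemmas 2.4 and 3.1 in that paper, the second of which goes back to Ben Yaacov \cite{BY}.

\section{Preliminaries}\label{sec:prelim}

The area of a set $S$ is denoted by $|S|$, and curves are identified with their traces. By Moore's theorem $\hO$ is a sphere, so $\hQ$ is a closed topological disk. The set $\cB\subset\hO$ is compact and totally disconnected, and the preimage in $\hC$ of a continuum in $\hO$ is a continuum. We will use the following standard fact.
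\begin{enumerate}
\item[(T)] If $K'$ is open and closed in $K$, then every neighborhood of $K'$ contains a finite union of disjoint closed Jordan regions whose interior contains $K'$.
\end{enumerate}
It follows, for instance, from Hilbert's lemniscate theorem, since $\C\setminus K'$ is connected. A \emph{cell} is a bounded Jordan domain whose boundary lies in $\Omega$. We view cells also as open subsets of $\hO$. By (T), every $b\in\cB$ has a neighborhood basis of cells.

A conformal map $f$ on $\Omega$ is \emph{normalized} if $f(z)=z+O(1/z)$ at $\infty$. It extends to a homeomorphism of the quotient spheres, and $f(b)$ is the intersection of the closed Jordan regions bounded by $f(\partial N)$, over all cells $N\supset b$. If $K\subset B(0,R)$, then the normalized maps form a compact family, and the sets $f(b)$ and $f(\Omega\cap B(0,R))$ lie in $\overline B(0,2R)$.

A \emph{density} is a Borel function $\rho:\hQ\to[0,\infty]$. We set
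\[
\ell_\rho(\ga)=\int_{\ga\cap\Omega}\rho\,d\cH^1+\sum_{b\in\ga\cap\cB}\rho(b),
\qquad
\|\rho\|_p^p=\int_{Q\cap\Omega}\rho^p+\sum_{b\in\cB\cap\hQ}\rho(b)^p .
\]
The density is \emph{admissible} for a family $\Ga$ of curves in $\hQ$ if $\ell_\rho(\ga)\ge1$ for all $\ga\in\Ga$, and
\begin{equation}\label{eq:mod}
\Mod_p\Ga=\inf\{\|\rho\|_p^p:\rho\text{ is admissible for }\Ga\}.
\end{equation}
Modulus is monotone and countably subadditive, and $\Mod_2$ is conformally invariant. We say that $\ga$ has \emph{finite length} if $\cH^1(\ga\cap\Omega)<\infty$. The other curves form a family of modulus zero, because any positive constant on $Q\cap\Omega$ is admissible for them. Also, every curve with distinct endpoints contains an arc joining them. Hence, for our families, \eqref{eq:mod} agrees with the usual definition by line integrals.

In the rest of this section and in Section \ref{sec:approx}, $Q=[-a,a]\times[-a',a']$, with bottom side $E_2$ and top side $F_2$. Components outside $Q$ play no role, so we assume $K\subset Q$, and we drop $Q$ from the notation. Let $\bGa_i$ and $\bGa_i^\cC$ be the larger families in which the curves may touch $\partial Q$ freely. All these families have positive and finite modulus, since a neighborhood of $\partial Q$ lies in $\Omega$.

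We regularize densities by an averaging of the type used in \cite{AO}. Let $\delta(x)=\min(1,\dist(x,K))$. Let $V(x)=2\theta(x)(-x_1/a,x_2/a')$, where $\theta$ is a smooth cutoff with compact support in $\Omega\cap\C$ that equals $1$ near $\partial Q$. For $|z|\le1$ and small $\tau>0$, put
\[
T_z(x)=x+\tau V(x)+\tau\delta(x)z .
\]
The map $T_z-\mathrm{id}$ is $c\tau$-Lipschitz, with $c$ independent of $z$ and $\tau$. Thus $T_z$ is a homeomorphism of the plane that fixes $K$ pointwise. It maps $Q$ into the strip $|x_1|<a$, the side $E_2$ below $Q$, and the side $F_2$ above $Q$. Consequently, for any $\cC\subset\cB$,
\begin{equation}\label{eq:subcurve}
\alpha\in\bGa_2^\cC\quad\Longrightarrow\quad T_z\alpha\text{ has a subcurve in }\Ga_2^\cC .
\end{equation}
For $x\in Q\cap\Omega$, let $D_x\subset\Omega$ be the disk $\{T_z(x):|z|\le1\}$. Given a density $\rho$, extended by zero outside $Q$, define
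\[
S_\tau\rho(x)=\tau+\frac{1+c\tau}{|D_x|}\int_{D_x}\rho\quad(x\in Q\cap\Omega),\qquad S_\tau\rho(b)=\rho(b)\quad(b\in\cB).
\]

\begin{lemma}\label{lem:smooth}
If $\|\rho\|_p<\infty$, then $S_\tau\rho$ is continuous on $Q\cap\Omega$ and $\limsup_{\tau\to0}\|S_\tau\rho\|_p\le\|\rho\|_p$. If $\rho$ is admissible for $\Ga_2^\cC$, where $\cC\subset\cB$ is arbitrary, then $S_\tau\rho$ is admissible for $\bGa_2^\cC$. In particular, $\Mod_p\bGa_i^\cC=\Mod_p\Ga_i^\cC$ for $i=1,2$.
\end{lemma}

\begin{proof}
Continuity is clear. The mean of $\rho$ over $D_x$ is the mean of $\rho(T_z(x))$ over $|z|\le1$, so the norm bound follows from Minkowski's inequality and a change of variables. Let $\alpha\in\bGa_2^\cC$. If $\alpha$ has infinite length, then $\ell_{S_\tau\rho}(\alpha)=\infty$. Otherwise, \eqref{eq:subcurve} gives
\[
1\le(1+c\tau)\int_{\alpha\cap\Omega}\rho\circ T_z\,d\cH^1+\sum_{b\in\alpha\cap\cB}\rho(b),
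\]
and we average over $z$. For $i=1$, interchange the coordinates.
\end{proof}

\begin{lemma}\label{lem:cross}
If $\alpha\in\bGa_2$ and $\ga\in\bGa_1$ have finite length, then
\[
1\le\#(\alpha\cap\ga\cap\cB)+(1+c\tau)\int_{\alpha\cap\Omega}\frac{\cH^1(\ga\cap D_x)}{|D_x|}\,d\cH^1(x).
\]
\end{lemma}

\begin{proof}
We may assume that $\alpha$ and $\ga$ are arcs with no common point in $\cB$. By \eqref{eq:subcurve}, $T_z\alpha$ meets $\ga$ whenever $|z|\le1$, and it can do so only in $\Omega$. In other words, the image of the map
\[
z(x,y)=\frac{y-x-\tau V(x)}{\tau\delta(x)},\qquad (x,y)\in(\alpha\cap\Omega)\times(\ga\cap\Omega),
\]
contains the closed unit disk. Note that $|z(x,y)|\le1$ exactly when $y\in D_x$. Parametrize the countably many subarcs that form $\alpha\cap\Omega$ and $\ga\cap\Omega$ by arc length. Then $z$ is locally Lipschitz. Almost everywhere on $\{|z|\le1\}$, its two partial derivatives are bounded by $(1+c\tau)/(\tau\delta(x))$ and $1/(\tau\delta(x))$. Since $|D_x|=\pi\tau^2\delta(x)^2$, the area formula gives the claim.
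\end{proof}

Next we relate potentials to the two curve families.

\begin{lemma}\label{lem:level}
Let $v$ be a potential with $\nabla v\in L^1(Q\cap\Omega)$.
\begin{enumerate}
\item[(i)] If $\cC$ is countable, then $\Mod_p\Ga_2^\cC\le\int_{Q\cap\Omega}|\nabla v|^p+\sum_{b\in\cC}(\osc_bv)^p$.
\item[(ii)] If $\rho$ is admissible for $\bGa_1$ and $\|\rho\|_p<\infty$, then $1\le\int_{Q\cap\Omega}\rho|\nabla v|+\sum_{b\in\cB}\rho(b)\osc_bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v^-\le v^+$ be the lower and upper limits of $v$, which are semicontinuous functions on $\hQ$. For $0<t<1$, the compact set $L_t=\{v^-\le t\le v^+\}$ separates $E_2$ from $F_2$. Indeed, its complement is the union of the disjoint open sets $\{v^+<t\}$ and $\{v^->t\}$.

A curve $\alpha\in\Ga_2^\cC$ meets every $L_t$. So $(0,1)$ is covered by $v(\alpha\cap\Omega)$ and the countably many intervals $[v^-(b),v^+(b)]$, $b\in\alpha\cap\cC$. If $\alpha$ has finite length, then $v(\alpha\cap\Omega)$ has measure at most $\int_{\alpha\cap\Omega}\operatorname{lip}v\,d\cH^1$, where the pointwise Lipschitz constant $\operatorname{lip}v$ equals $|\nabla v|$ almost everywhere. This proves (i).

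Since $\hQ$ is a disk, $L_t$ contains a continuum $T$ that meets $E_1$ and $F_1$. For almost every $t$, the co-area formula gives $\cH^1(T\cap\Omega)<\infty$. We claim that $T$ is then locally connected. If not, it contains pairwise disjoint subcontinua that converge to a nondegenerate continuum \cite[Chapter V]{Nad}. The limit contains a point of $\Omega$, because $\cB$ is totally disconnected. Then infinitely many of the subcontinua cross a fixed small annulus in $\Omega$ about that point, which contradicts $\cH^1(T\cap\Omega)<\infty$. Hence $T$ is arcwise connected and contains a curve of $\bGa_1$. Therefore
\[
1\le\int_{v^{-1}(t)}\rho\,d\cH^1+\sum_{b\in L_t\cap\cB}\rho(b)
\]
for almost every $t\in(0,1)$. Only countably many $\rho(b)$ are nonzero, so integrating in $t$ gives (ii).
\end{proof}

For the upper bound we use a theorem of Ambrosio, Di Marino and Savar\'e \cite[Theorem 5.1]{ADS}. Let $\mathfrak m$ be a finite Borel measure on a Polish space, and let $\Sigma$ be a Souslin set of finite Borel measures on it. Suppose that $\kappa>0$ is smaller than
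\[
\inf\Big\{\|\varphi\|_{L^p(\mathfrak m)}:\varphi\ge0\text{ Borel},\ \int\varphi\,d\mu\ge1\text{ for all }\mu\in\Sigma\Big\}.
\]
Then there is a probability measure $\mathbb P$ on $\Sigma$ whose barycenter $\int\mu\,d\mathbb P(\mu)$ has a density with respect to $\mathfrak m$, of $L^q(\mathfrak m)$-norm at most $1/\kappa$.

\begin{lemma}\label{lem:upper}
For every countable $\cC\subset\cB$, we have $(\Mod_p\Ga_1)^{1/p}(\Mod_q\Ga_2^\cC)^{1/q}\le1$.
\end{lemma}

\begin{proof}
Write $\cC=\{b_1,b_2,\dots\}$. Consider the disjoint union of $Q\cap\Omega$ and the discrete space $\cC$, with the measure $\mathfrak m=\text{area}+\sum_j2^{-jp}\delta_{b_j}$. To a curve $\ga\in\bGa_1$ of finite length associate
\[
\mu_\ga=\cH^1|_{\ga\cap\Omega}+\sum_{b_j\in\ga}2^{-j}\delta_{b_j}.
\]
The family $\bGa_1$ is closed in the Polish space $C([0,1],\hQ)$, and so is each condition $b_j\in\ga$. For compact $S\subset\Omega$, the function $\ga\mapsto\cH^1(\ga\cap S)$ is Borel, because the Hausdorff premeasures defined by open covers are upper semicontinuous in $\ga$. Hence $\ga\mapsto\mu_\ga$ is a Borel map on a Borel set, and its image $\Sigma$ is Souslin.

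If $\varphi$ is admissible for $\Sigma$, define $\rho=\varphi$ on $Q\cap\Omega$, $\rho(b_j)=2^{-j}\varphi(b_j)$, and $\rho=0$ on $\cB\setminus\cC$. Then $\rho$ is admissible for the curves of finite length in $\bGa_1$, and $\|\rho\|_p=\|\varphi\|_{L^p(\mathfrak m)}$. So the theorem applies with any positive $\kappa<(\Mod_p\Ga_1)^{1/p}$. Let $\beta$ be the density of the barycenter on $Q\cap\Omega$. Let $\beta(b_j)$ be the $\mathbb P$-probability that $\mu$ has an atom at $b_j$, and let $\beta=0$ on $\cB\setminus\cC$. The barycenter has density $2^{j(p-1)}\beta(b_j)$ at $b_j$, and $(p-1)q=p$, so $\|\beta\|_q\le1/\kappa$.

Let $\alpha\in\Ga_2^\cC$ have finite length. Since $\alpha\cap\cB\subset\cC$, the right-hand side in Lemma \ref{lem:cross} depends on $\ga$ only through $\mu_\ga$. Integrating with respect to $\mathbb P$ gives $\ell_{S_\tau\beta}(\alpha)\ge1$. Thus $\Mod_q\Ga_2^\cC\le\|S_\tau\beta\|_q^q$. Let $\tau\to0$, and then $\kappa\to(\Mod_p\Ga_1)^{1/p}$.
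\end{proof}

\section{Approximation by chains}\label{sec:approx}

\begin{theorem}\label{thm:chain}
Let $\cC\subset\cB$ be countable. Let $g$ be a finite density, continuous on $Q\cap\Omega$, such that $\inf\{\ell_g(\ga):\ga\in\bGa_2^\cC\}>1$. Then there is a potential $v$ with $0\le v\le1$, $|\nabla v|\le g$ almost everywhere, and $\osc_bv\le g(b)$ for every $b\in\cC$.
\end{theorem}

\begin{proof}
Let $Y=(Q\cap\Omega)\cup\cC\subset\hQ$. For $Z,Z'\subset\hQ$, let $d(Z,Z')$ be the infimum of $\ell_g(\ga)$ over the curves in $Y$, possibly constant, that join $Z\cap\Omega$ to $Z'\cap\Omega$. By assumption, $d(E_2,F_2)>1$.

\medskip
\noindent\textbf{Claim 1:} {\it Let $b\in\cC$, and let $U_k\subset Q$ be cells shrinking to $b$, with $\overline U_{k+1}\subset U_k$. If $b$ is not in the closure of $Z\cup Z'$, then}
\[
d(Z,Z')\le g(b)+\lim_{k\to\infty}\big(d(Z,U_k)+d(U_k,Z')\big).
\]

We may assume that $\overline U_1$ misses $Z\cup Z'\cup\partial Q$ and that the limit, which is monotone, is finite. Let $\lambda=\lim_kd(Z,U_k)$. Choose arcs $\ga_n\subset Y$ from $Z\cap\Omega$ to $U_n\cap\Omega$ with $\ell_g(\ga_n)\to\lambda$. For $k\le n$, let $x_{n,k}$ be the last point of $\ga_n$ on $\partial U_k$. Let $\ga_{n,0}$ be the part of $\ga_n$ up to $x_{n,1}$. For $1\le k<n$, let $\ga_{n,k}\subset\overline U_k$ be the part from $x_{n,k}$ to $x_{n,k+1}$. These pieces overlap only at endpoints, which lie in $\Omega$, so $\sum_k\ell_g(\ga_{n,k})\le\ell_g(\ga_n)$.

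Each $\partial U_k$ is a compact subset of $\Omega$. After passing to a diagonal subsequence, $x_{n,k}\to x_k\in\partial U_k$ and $\ell_g(\ga_{n,k})\to\lambda_k$ for every $k$, with $\sum_k\lambda_k\le\lambda$. Fix $\ep>0$. For each $k\ge1$, take $n$ very large and extend $\ga_{n,k}$ by two short segments in $\Omega$ to a curve from $x_k$ to $x_{k+1}$. As $g$ is locally bounded in $\Omega$, we can arrange that this curve has $g$-length at most $\lambda_k+2^{-k}\ep$, and that it lies in $U_{k-1}$ if $k\ge2$. Treat $\ga_{n,0}$ in the same way at its terminal point.

The concatenation of these curves converges to $b$. Adding the point $b$, we get a curve in $Y$ from $Z\cap\Omega$ to $b$ whose $g$-length, apart from the weight $g(b)$, is at most $\lambda+2\ep$. Do the same for $Z'$ and join the two curves. The weight $g(b)$ is counted once, and the claim follows.

\medskip
Write $\cC=\{b_1,b_2,\dots\}$. We will choose cells $N_j\ni b_j$ one at a time. A \emph{chain of order $n$ to $Z$} is a sequence $E_2,N_{j_1},\dots,N_{j_m},Z$ with $m\ge0$ and all $j_i\le n$. Its \emph{cost} is the sum of $d$ over consecutive pairs, plus $g(b_{j_1})+\dots+g(b_{j_m})$.

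\medskip
\noindent\textbf{Claim 2:} {\it The cells can be chosen so that every chain to $F_2$ costs more than $1$.}

\medskip
This holds for order $0$. Suppose that it holds for order $n-1$, and try $N_n=U_k$, where the cells $U_k$ shrink to $b_n$ as in Claim 1. Deleting the part of a chain between two occurrences of an index does not increase the cost. So we only need to consider the finitely many index sequences without repetition that contain $n$.

Fix one of them, and let $Z,Z'$ be the neighbors of $U_k$ in the chain. If $b_n\in Z$, then $U_k\subset Z$ for large $k$, and so $d(Z,Z')\le d(U_k,Z')$. The case $b_n\in Z'$ is symmetric. Otherwise $b_n$ is not in the closure of $Z\cup Z'$, since the sides and the boundaries of cells lie in $\Omega$, and Claim 1 applies. In each case, the limit of the cost as $k\to\infty$ is at least the cost of the chain with $U_k$ deleted. That chain has order $n-1$ and costs more than $1$. Hence any large $k$ will do.

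\medskip
\noindent\textbf{Conclusion:} For $x\in Q\cap\Omega$, let $v(x)$ be the minimum of $1$ and the infimal cost of a chain, of any order, to $\{x\}$. Then $v=0$ on $E_2$, and $v=1$ on $F_2$ by Claim 2. Extending the last step of a chain gives $|v(x)-v(y)|\le\int_{[x,y]}g\,d\cH^1$ for every segment $[x,y]\subset Q\cap\Omega$. Thus $v$ is locally Lipschitz and $|\nabla v|\le g$. Finally, if $x,y\in N_j\cap\Omega$, we can replace the last term $\{x\}$ of a chain by $N_j,\{y\}$. This gives $v(y)\le v(x)+g(b_j)$, and so $\osc_{b_j}v\le g(b_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:capacity}]
One inequality is Lemma \ref{lem:level}(i). For the other, let $\rho$ be admissible for $\Ga_2^\cC$ with $\|\rho\|_p<\infty$. By Lemma \ref{lem:smooth}, Theorem \ref{thm:chain} applies to $g=(1+\tau)S_\tau\rho$. Let $\tau\to0$.
\end{proof}

\section{Circle domains and square domains}\label{sec:model}

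In this section $p=2$, and $\Omega$ is a circle domain or a \emph{square domain}. The latter means that every component of $K$ is a point or a square with sides parallel to the axes. Let $\cD$ be the set of nondegenerate components and $P$ the union of the point components. The letter $C$ denotes absolute constants. Comparing areas gives $\sum_{b\in\cD}(\diam b)^2<\infty$, and also
\begin{equation}\label{eq:fat}
\sum_{b\in\cD,\ b\cap\overline B(\zeta,2s)\ne\emptyset}\min(\diam b,s)^2\le Cs^2\qquad(\zeta\in\C,\ s>0).
\end{equation}
Let $\zeta\in b\in\cB$ and $M\ge1$. The components other than $b$ that meet $B(\zeta,s)$ have diameters tending uniformly to zero with $s$. Hence every neighborhood of $\zeta$ contains disjoint annuli
\[
A_k=\{z:s_k\le|z-\zeta|\le2s_k\},\qquad s_1>\dots>s_M>0,
\]
such that no component other than $b$ meets two of them. We call such annuli \emph{sparse}.

\begin{lemma}\label{lem:points}
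If $Q$ is a quadrilateral and $\cC\supset\cD$ is countable, then $\Mod_2\Ga_i^\cC(Q)=\Mod_2\Ga_i^\cD(Q)$.
\end{lemma}

\begin{proof}
It suffices to show that the curves $\ga\in\Ga_i^\cC(Q)$ through a given $\zeta\in P\cap Q$ form a family of modulus zero. Take $M$ sparse annuli about $\zeta$, with $\overline B(\zeta,2s_1)$ in the interior of $Q$. Let $\rho=1/(Ms_k)$ on $A_k\cap\Omega$, let $\rho(b)=\min(\diam b,s_k)/(Ms_k)$ if $b$ meets $A_k$, and let $\rho=0$ elsewhere. Each circle about $\zeta$ in $A_k$ meets $\ga\cap\Omega$ or one of the countably many components on $\ga$. Thus $A_k$ contributes at least $1/M$ to $\ell_\rho(\ga)$, and $\rho$ is admissible. By \eqref{eq:fat}, $\|\rho\|_2^2\le C/M$.
\end{proof}

For a set $S\subset\C$, put
\[
\cE(u;S)=\int_{S\cap\Omega}|\nabla u|^2+\sum_{b\in\cD,\ b\cap S\ne\emptyset}(\osc_bu)^2 .
\]
Let $\cT$ be the space of bounded locally Lipschitz functions on $\Omega$ that vanish near $\infty$ and have $\cE(u;\C)<\infty$. The conditions of Theorem \ref{thm:circle} will be linked through the following property of $\Omega$:
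\begin{equation}\label{eq:star}
\Big|\int_\Omega\partial u\Big|\le\sum_{b\in\cD}\diam b\cdot\osc_bu\qquad\text{for all }u\in\cT\text{ and }\partial\in\{\partial_x,\partial_y\}.
\end{equation}

\begin{lemma}\label{lem:poincare}
Assume \eqref{eq:star}. Then $|P|=0$. Let $u\in\cT$, and extend $u$ to each $b\in\cD$ by one of its cluster values $u_b$ at $b$. Then, for every disk $B$, with $u_B$ the mean of $u$ over $B$,
\begin{equation}\label{eq:poincare}
\frac1{|B|}\int_B|u-u_B|\le C\,\cE(u;B)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda(u)=\int_\Omega\partial u$. If $A$ is open and closed in $K$, let $\theta_A\in C_c^\infty(\C)$ equal $1$ near $A$ and $0$ near $K\setminus A$. Then $\Lambda(\theta_Au)$ does not depend on the choice of $\theta_A$, it is additive in $A$, and
\[
|\Lambda(\theta_Au)|\le\sum_{b\in\cD,\ b\subset A}\diam b\cdot\osc_bu .
\]
The series in \eqref{eq:star} converges. Hence, as $A$ shrinks to $b\in\cD$, the numbers $\Lambda(\theta_Au)$ tend to a limit $\Lambda_b(u)$, which is linear in $u$, and
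\[
|\Lambda_b(u)|\le\diam b\cdot\osc_bu,\qquad\Lambda(u)=\sum_{b\in\cD}\Lambda_b(u).
\]
Let $\chi\in C_c^\infty(\C)$. Then $\chi$ and $\chi u$ belong to $\cT$. We have $\Lambda(\theta_A\chi)=-\int_A\partial\chi$, so $\Lambda_b(\chi)=-\int_b\partial\chi$ and $\Lambda(\chi)=-\int_K\partial\chi$. Taking $\partial\chi=1$ on $K$ shows that $|P|=0$. The identity $\Lambda(\chi u)=\sum_b\Lambda_b(\chi u)$ now reads
\[
\int_\C u\,\partial\chi+\int_\Omega\chi\,\partial u=\sum_{b\in\cD}\Lambda_b\big(\chi(u-u_b)\big),
\]
and the term of $b$ on the right is bounded by $2\diam b\cdot\osc_bu\cdot\max_{\partial b}|\chi|$. Thus $u\in BV(\C)$, and the measure $Du-1_\Omega\nabla u$ is concentrated on $\bigcup_{b\in\cD}\partial b$.

On $\partial b$, the measure $|Du|$ is $\cH^1$ times the absolute difference of the two traces \cite[Theorem 3.77]{AFP}. Both traces lie between the lower and upper limits of $u$ at $b$. So, if $B$ has radius $s$, then by \eqref{eq:fat}
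\[
|Du|(B)\le\int_{B\cap\Omega}|\nabla u|+C\sum_{b\cap B\ne\emptyset}\min(\diam b,s)\osc_bu\le Cs\,\cE(u;B)^{1/2}.
\]
The Poincar\'e inequality for $BV$ functions gives \eqref{eq:poincare}.
\end{proof}

The next lemma uses the observation of Brezis and Nirenberg \cite{BN} that maps of small mean oscillation have degree zero.

\begin{lemma}\label{lem:cover}
Assume \eqref{eq:star}, and let $Q$ be a quadrilateral. Let $h:Q\cap\Omega\to\R^2$ be bounded, continuous, and locally Lipschitz off $\partial Q$, with $\cE(\,\cdot\,;Q)$ finite for both coordinates. For $b\in\cD$ contained in $Q$, let $C_b$ be the convex hull of the cluster set of $h$ at $b$. Let $W_h$ be the set of points of $\R^2\setminus h(\partial Q)$ about which $h|_{\partial Q}$ has nonzero winding number. Then
\[
|W_h|\le\int_{Q\cap\Omega}|\det Dh|+\sum_b|C_b| .
\]
\end{lemma}

\begin{proof}
By the area formula, it suffices to show that the $\sigma$-compact set $Y=h(Q\cap\Omega)\cup\bigcup_bC_b$ contains almost all of $W_h$. Extend $h$ to each $b$ by a cluster value $h_b$, so that $h$ is defined almost everywhere on $Q$. Put $\omega_b=\diam C_b$. The measure
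\[
\mu=h_*\big(1_{Q\cap\Omega}|Dh|^2\,dx\big)+\sum_b\omega_b^2\,\delta_{h_b}
\]
is finite and concentrated on $Y$. By differentiation of measures and the Borel--Cantelli lemma, almost every $w\notin Y$ has two properties: $\mu(\overline B(w,\ep))=o(\ep^2)$ as $\ep\to0$, and $|w-h_b|\ge2\omega_b$ for all but finitely many $b$. Fix such a $w$. We show that $w\notin W_h$.

Let $\Pi:\R^2\to S^2\subset\R^3$ be a smooth map of degree one that equals a constant $e$ outside the open unit disk. Put $\Pi_\ep(y)=\Pi((y-w)/\ep)$. Define $H=\Pi_\ep\circ h$ on $Q$ and $H=e$ elsewhere. For small $\ep$, we have $H=e$ near $\partial Q$, and $B(w,\ep)$ misses $C_b$ for the finitely many exceptional $b$. So, if $C_b$ meets $B(w,\ep)$, then $2\omega_b\le|w-h_b|\le\ep+\omega_b$, which gives $|w-h_b|\le2\ep$. Hence
\[
\int_\Omega|DH|^2+\sum_b(\diam\Pi_\ep(C_b))^2\le C\ep^{-2}\mu(\overline B(w,2\ep))\to0 .
\]
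The coordinates of $H-e$ lie in $\cT$. By Lemma \ref{lem:poincare}, we can fix $\ep$ so that the mean oscillation of $H$ on every disk, and every $\diam\Pi_\ep(C_b)$, is less than $1/4$.

Let $H_s(z)$ be the mean of $H$ over $B(z,s)$. Then $|H_s|\ge3/4$, so the maps $H_s:\hC\to\R^3\setminus\{0\}$ are continuous and mutually homotopic. They converge uniformly to $e$ as $s\to\infty$, and so they are null-homotopic.

Let $\theta$ be a smooth cutoff supported in the interior of $Q$ and equal to $1$ near $K\cap Q$. For small $s$, the map $h_s(z)=(1-\theta(z))h(z)+\theta(z)h_{B(z,s)}$ is continuous on $Q$ and equals $h$ near $\partial Q$. Let $H_s'=\Pi_\ep\circ h_s$ on $Q$ and $H_s'=e$ elsewhere. Up to sign, the degree of $H_s':\hC\to S^2$ is the winding number of $h|_{\partial Q}$ about $w$. It remains to show that $|H_s-H_s'|<1/2$ for small $s$. By compactness, it is enough to prove
\[
\limsup_{k\to\infty}|H_{s_k}(z_k)-H'_{s_k}(z_k)|\le1/4\qquad\text{whenever }s_k\to0\text{ and }z_k\to z\in Q .
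\]
Write $B_k=B(z_k,s_k)$. If $z\in\Omega$, the limit is zero by continuity. If $z\in P$, then $\cE(\,\cdot\,;B_k)\to0$ for both coordinates of $\theta h$. By \eqref{eq:poincare}, the mean oscillation of $h$ on $B_k$ tends to zero, and the limit is zero because $\Pi_\ep$ is Lipschitz. If $z\in b\in\cD$, then the values of $h$ on $B_k$ and their mean lie in neighborhoods of $C_b$ that shrink to $C_b$. The upper limit is then at most $\diam\Pi_\ep(C_b)$.
\end{proof}

We now construct conformal maps. The theorem of Brandt \cite{Bra} and Harrington \cite{Har} states the following. Let $G\ni\infty$ be a domain with finitely many complementary components $c_1,\dots,c_m$, all nondegenerate, and let $X_1,\dots,X_m\subset\C$ be nondegenerate continua with connected complements. Then $G$ admits a normalized conformal map $f$ with $f(c_k)=a_kX_k+z_k$ for some $a_k>0$ and $z_k\in\C$.

For the rest of this section, $\Omega$ is a circle domain with $K\subset B(0,R)$ and $\cD=\{b_1,b_2,\dots\}$. If $\cD$ is finite, indices beyond its cardinality are to be ignored. Let $L\subset B(0,R)$ be a finite union of disjoint closed Jordan regions, possibly empty, that misses $b_1,\dots,b_n$. An \emph{$(n,L)$-map} is a normalized conformal map of
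\[
G=\hC\setminus(L\cup b_1\cup\dots\cup b_n)
\]
that takes the components of $L$ to vertical segments, and each $b_j$, $j\le n$, to a disk or a square. The next estimate is a variant of Schramm's argument for cofat domains \cite{Sch}.

\begin{lemma}\label{lem:collar}
Let $b\in\cB$, let $U$ be a neighborhood of $b$, and let $\eta>0$. There is a neighborhood $N$ of $b$ with the following properties. Let $f$ be any $(n,L)$-map such that $b$ is one of $b_1,\dots,b_n$ or is a point outside $L$. Then:
\begin{enumerate}
\item[(i)] $\operatorname{Re}f(N\cap G)$ lies in the $\eta$-neighborhood of $\operatorname{Re}f(b)$.
\item[(ii)] If $L\cap U=\emptyset$, then $f(N\cap G)$ lies in the $\eta$-neighborhood of $f(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\zeta\in\partial b$. Take $M$ sparse annuli about $\zeta$, with $\overline B(\zeta,2s_1)\subset U\cap B(0,R)$, and with $2s_1<\diam b$ if $b$ is a disk. The sums below run over the disks $b_j\ne b$ with $j\le n$. By sparseness, for some $k$,
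\[
\int_{A_k\cap G}|f'|^2+\sum_{b_j\cap A_k\ne\emptyset}|f(b_j)|\le\frac{4\pi R^2}M .
\]
We have $(\diam f(b_j))^2\le2|f(b_j)|$. Integrate over $r\in[s_k,2s_k]$, and use the Cauchy--Schwarz inequality and \eqref{eq:fat}. This gives a circle $J=\partial B(\zeta,r)\subset A_k$ with
\[
\int_{J\cap G}|f'|\,d\cH^1+\sum_{b_j\cap J\ne\emptyset}\diam f(b_j)\le\frac{CR}{\sqrt M}<\eta ,
\]
provided that $M$ was chosen large in terms of $R$ and $\eta$.

Let $J^*$ be the union of $f(J\cap G)$ and the sets $f(c)$, where $c$ runs over the complementary components of $G$ that meet $J$. Since $f$ is a homeomorphism of the quotient spheres, $J^*$ is a continuum that separates $f(B(\zeta,r)\cap G)$ from $\infty$. Its convex hull therefore contains $f(B(\zeta,s_M)\cap G)$, and it also contains $f(b)$.

Vertical segments project to points. So the interval $\operatorname{Re}J^*$ exceeds $\operatorname{Re}f(b)$ in length by less than $\eta$. If $L\cap U=\emptyset$, the same holds for the projection in every direction. Since $f(b)$ is convex, (i) and (ii) hold with $B(\zeta,s_M)$ in place of $N$. Let $N$ be the union of $b$ and these disks, over all $\zeta\in\partial b$.
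\end{proof}

\begin{remark}\label{rem:limit}
Let $f_n$ be $(n,L_n)$-maps, with $L_n$ in the $1/n$-neighborhood of $K$. Along a subsequence, they converge locally uniformly to a normalized conformal map $f$ on $\Omega$. Suppose that some neighborhood of $b\in\cB$ misses $L_n$ for all large $n$. Then $f_n(b)\to f(b)$ in the Hausdorff metric along this subsequence.

To see this, let $b'$ be a subsequential limit of $f_n(b)$. It is convex. It lies in the closed region bounded by $f(\partial N)$ for every cell $N\supset b$, and hence in $f(b)$. Conversely, by Lemma \ref{lem:collar}(ii), for every $\eta>0$ there is a cell $N\supset b$ such that $f(\partial N)$ lies in the closed $\eta$-neighborhood of $b'$. Then so does $f(b)$.

In particular, take $L_n=\emptyset$ and prescribe axis-parallel squares. We obtain a normalized conformal map of $\Omega$ onto a square domain that takes point components to points. This is a case of Schramm's cofat uniformization theorem \cite{Sch}.
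\end{remark}

In the last lemma we cover the disks by thin neighborhoods and treat the remaining point components separately, as is done for rigidity in \cite{Nta23,OAI2}.

\begin{lemma}\label{lem:slits}
If a circle domain satisfies condition {\rm(c)} of Theorem \ref{thm:circle}, then it satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
Condition (c) is invariant under rotations, so it suffices to treat $\partial=\partial_y$. Let $u\in\cT$, and take $R$ so large that $u$ vanishes outside $B(0,R)$. Fix $\ep>0$ and a compact set $W\subset\Omega\cap B(0,R)$ with $\int_{\Omega\setminus W}|\nabla u|^2<\ep^2$. The components of $K$ are convex. So $K$ is covered by finitely many cells $O_i$ whose closed convex hulls miss $W$.

For each $j$, choose a cell $N_j\supset b_j$ such that $\overline N_j$ lies in some $O_i$, and also in the neighborhood given by Lemma \ref{lem:collar} for $b_j$ and $\eta=2^{-j-1}\ep$. We require as well that the oscillation of $u$ on $\overline N_j\cap\Omega$ is at most $\osc_{b_j}u+2^{-j}\ep$.

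The set $K_n=K\setminus\bigcup_{j\le n}N_j$ is open and closed in $K$, and it misses $\overline N_1,\dots,\overline N_n$. By (T), it lies in the interior of a finite union $L_n\subset B(0,R)$ of disjoint closed Jordan regions that misses $\overline N_1,\dots,\overline N_n$ and is within $1/n$ of $K$. Let $f_n$ be an $(n,L_n)$-map that takes $b_1,\dots,b_n$ to disks, and let $G_n$ be its domain. By Remark \ref{rem:limit}, every subsequential limit of $f_n$ takes each $b_j$ to a disk or a point. By (c), this limit is the identity. Thus $f_n\to\mathrm{id}$ locally uniformly on $\Omega$, and $\diam f_n(b_j)\to\diam b_j$ for every $j$.

Let $n$ be so large that $W$ and all $\partial O_i$ lie in $G_n$, and the convex hulls of the curves $f_n(\partial O_i)$ miss $f_n(W)$. For $j\le n$, let $N_j^*$ be the closed region bounded by $f_n(\partial N_j)$. Its convex hull misses $f_n(W)$. By Lemma \ref{lem:collar}(i), its horizontal width is at most $\diam f_n(b_j)+2^{-j}\ep$.

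Put $v=u\circ f_n^{-1}$, and let $\ell$ be a vertical line that contains none of the finitely many segments coming from $L_n$. Then $v$ is defined and locally Lipschitz near every point of $\ell\setminus\bigcup_jN_j^*$, and near every $\partial N_j^*$. Travel upward along $\ell$. Whenever the current point lies in a set $N_j^*$ that has not been used yet, jump to the highest point of $\ell\cap N_j^*$. Such a jump passes over no point of $f_n(W)$, and it changes $v$ by at most $\osc_{b_j}u+2^{-j}\ep$. Since $v$ vanishes at both ends of $\ell$,
\[
\Big|\int_{\ell\cap f_n(W)}\partial_yv\Big|\le\int_{\ell\cap f_n((\Omega\cap G_n)\setminus W)}|\nabla v|+\sum_{j\le n,\ N_j^*\cap\ell\ne\emptyset}(\osc_{b_j}u+2^{-j}\ep).
\]
Integrate over $\ell$. The Cauchy--Schwarz inequality and the conformal invariance of the Dirichlet integral give
\[
\Big|\int_{f_n(W)}\partial_yv\Big|\le2\sqrt\pi R\,\ep+\sum_{j\le n}(\osc_{b_j}u+2^{-j}\ep)(\diam f_n(b_j)+2^{-j}\ep).
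\]
As $n\to\infty$, the left-hand side tends to $|\int_W\partial_yu|$. On the right, $\sum_{j\le n}(\diam f_n(b_j))^2\le16R^2$. So the second factors converge weakly in $\ell^2$ to $(\diam b_j+2^{-j}\ep)_j$, while the first factors form a fixed element of $\ell^2$. Finally, $\int_{\Omega\setminus W}|\nabla u|\le\sqrt\pi R\,\ep$. Letting $n\to\infty$ and then $\ep\to0$ proves \eqref{eq:star}.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p=2$, we map $Q$ conformally onto a rectangle, with sides going to sides, and replace $K$ by the image of $K\cap Q$. So we may assume in both cases that we are in the setting of Section \ref{sec:prelim}. The inequality $\le$ in \eqref{eq:main} is then Lemma \ref{lem:upper}.

By Lemma \ref{lem:smooth}, there are densities $\rho_n$ of finite norm, admissible for $\bGa_1$, with $\|\rho_n\|_p^p\to\Mod_p\Ga_1$. Let $\cC_0$ be the set of components at which some $\rho_n$ is positive. This set is countable. Let $\cC\supset\cC_0$ be countable, and let $v$ be a potential with $\nabla v\in L^q$. Lemma \ref{lem:level}(ii) and H\"older's inequality give
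\[
1\le\|\rho_n\|_p\Big(\int_{Q\cap\Omega}|\nabla v|^q+\sum_{b\in\cC}(\osc_bv)^q\Big)^{1/q}.
\]
Let $n\to\infty$ and take the infimum over $v$. By Theorem \ref{thm:capacity}, this is the inequality $\ge$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
By Theorem \ref{thm:main} and Lemma \ref{lem:points}, every quadrilateral in a circle domain or a square domain satisfies
\begin{equation}\label{eq:modelduality}
\Mod_2\Ga_1(Q)\cdot\Mod_2\Ga_2^\cD(Q)=\Mod_2\Ga_2(Q)\cdot\Mod_2\Ga_1^\cD(Q)=1 .
\end{equation}
This shows that (a) and (b) are equivalent.

Assume (c), so that \eqref{eq:star} holds by Lemma \ref{lem:slits}. Let $Q$ be a quadrilateral and $\ep>0$. Map $Q$ conformally onto a rectangle, apply Theorem \ref{thm:capacity} in both directions, truncate, and pull back. We get continuous functions $v_i:Q\cap\Omega\to[0,1]$, locally Lipschitz off $\partial Q$, with $v_i=0$ on $E_i$, $v_i=1$ on $F_i$, and $\cE(v_i;Q)\le\Mod_2\Ga_i^\cD(Q)+\ep$. The map $h=(v_1,v_2)$ takes the sides of $Q$ into the corresponding sides of the unit square, so $W_h=(0,1)^2$. Each $C_b$ lies in a rectangle with sides $\osc_bv_1$ and $\osc_bv_2$. By Lemma \ref{lem:cover},
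\[
1\le\int_{Q\cap\Omega}|\nabla v_1||\nabla v_2|+\sum_{b\in\cD,\ b\subset Q}\osc_bv_1\cdot\osc_bv_2\le\cE(v_1;Q)^{1/2}\,\cE(v_2;Q)^{1/2}.
\]
Thus $\Mod_2\Ga_1^\cD(Q)\cdot\Mod_2\Ga_2^\cD(Q)\ge1$. By \eqref{eq:modelduality}, the product in \eqref{eq:duality} is at most $1$. Corollary \ref{cor:lower} now gives (a).

Conversely, assume (a). By Remark \ref{rem:limit}, there is a normalized conformal map $\Phi$ of $\Omega$ onto a square domain $\Omega'$ such that every square comes from a disk of $\Omega$. Let $\cD'$ be the set of squares. By conformal invariance, $\Omega'$ satisfies (a). We claim that it satisfies \eqref{eq:star}.

Let $u$ belong to the class $\cT$ of $\Omega'$. Let $Q=[-a,a]^2$ contain the complement of $\Omega'$ and the support of $u$ in its interior, and put $m_i=\Mod_2\Ga_i^{\cD'}(Q)$. By (a) and \eqref{eq:modelduality}, $m_1m_2=1$. If $l_b$ is the side length of $b$, then the coordinate functions satisfy
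\[
\cE(x;Q)=\cE(y;Q)=|Q\cap\Omega'|+\sum_{b\in\cD'}l_b^2\le4a^2 .
\]
Theorem \ref{thm:capacity}, applied to $(x+a)/2a$, gives $m_1\le1$, and hence $m_2\ge1$. For every $t\in\R$, the function $(y+a+tu)/2a$ is a potential. Therefore $\cE(y+tu;Q)\ge4a^2\ge\cE(y;Q)$. Since $\osc_b(y+tu)\le l_b+|t|\osc_bu$, we get
\[
0\le2t\int_{\Omega'}\partial_yu+2|t|\sum_{b\in\cD'}l_b\osc_bu+t^2\,\cE(u;Q).
\]
Letting $t\to0$ from both sides proves \eqref{eq:star} for $\partial_y$. The case of $\partial_x$ is symmetric.

We finish by comparing areas, a classical way of proving uniqueness that also concludes \cite{OAI2}. Let $f$ be as in (c). After composing with a M\"obius transformation, we may assume that $f$ is normalized. Put $h(z)=(f(z)+z)/2$ and $\Omega_r=\Omega\cap B(0,r)$. For large $r$, the images of $\partial B(0,r)$ under $f$ and $h$ are Jordan curves, each enclosing area $\pi r^2+o(1)$. In particular,
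\[
\int_{\Omega_r}|f'|^2+\sum_{b\in\cD}|f(b)|\le\pi r^2+o(1),\qquad|\Omega_r|+\sum_{b\in\cD}|b|\le\pi r^2 .
\]
The cluster set of $h$ at $b\in\cD$ lies in the disk $(f(b)+b)/2$, whose area is at most $(|f(b)|+|b|)/2$. Hence Lemma \ref{lem:cover} applies in $\Omega'$ to $h\circ\Phi^{-1}$, on the region bounded by $\Phi(\partial B(0,r))$. Using $|h'|^2=\frac12(|f'|^2+1)-\frac14|f'-1|^2$, we obtain
\[
\pi r^2+o(1)\le\int_{\Omega_r}|h'|^2+\sum_{b\in\cD}\frac{|f(b)|+|b|}2\le\pi r^2+o(1)-\frac14\int_{\Omega_r}|f'-1|^2 .
\]
Letting $r\to\infty$ gives $f'=1$. So $f$ is the identity, and (c) holds.
\end{proof}

\noindent\textbf{Questions:} Two extensions are not treated here. First, the boundaries of our quadrilaterals lie in $\Omega$. It would be interesting to know whether \eqref{eq:main} holds for Jordan regions in $\hO$ whose sides pass through boundary components. Second, on a metric surface one would expect \eqref{eq:lower} to hold for all $p$, with the constant $\pi/4$ of \cite{EBPC} in place of $1$. The chain construction is not tied to the plane, but the averaging in Lemma \ref{lem:smooth} is, and it would have to be replaced.

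\begin{thebibliography}{99}

\bibitem{AB} L.~Ahlfors and A.~Beurling, \emph{Conformal invariants and function-theoretic null-sets}, Acta Math. 83 (1950), 101--129.

\bibitem{AO} H.~Aikawa and M.~Ohtsuka, \emph{Extremal length of vector measures}, Ann. Acad. Sci. Fenn. Math. 24 (1999), 61--88.

\bibitem{ADS} L.~Ambrosio, S.~Di Marino and G.~Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. 17 (2015), 1817--1853.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BY} I.~Ben Yaacov, \emph{Lipschitz functions on topometric spaces}, J. Log. Anal. 5 (2013).

\bibitem{Bonk} M.~Bonk, \emph{Uniformization of Sierpi\'nski carpets in the plane}, Invent. Math. 186 (2011), 559--665.

\bibitem{Bra} M.~Brandt, \emph{Ein Abbildungssatz f\"ur endlich-vielfach zusammenh\"angende Gebiete}, Bull. Soc. Sci. Lettres \L\'od\'z 30 (1980).

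\bibitem{BN} H.~Brezis and L.~Nirenberg, \emph{Degree theory and BMO. I. Compact manifolds without boundaries}, Selecta Math. (N.S.) 1 (1995), 197--263.

\bibitem{EB} S.~Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{EBPC} S.~Eriksson-Bique and P.~Poggi-Corradini, \emph{On the sharp lower bound for duality of modulus}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{Har} A.~N.~Harrington, \emph{Conformal mappings onto domains with arbitrarily specified boundary shapes}, J. Analyse Math. 41 (1982), 39--53.

\bibitem{HS} Z.-X.~He and O.~Schramm, \emph{Rigidity of circle domains whose boundary has $\sigma$-finite linear measure}, Invent. Math. 115 (1994), 297--310.

\bibitem{HPR} S.~Heikkil\"a, A.~Pandey and K.~Rajala, \emph{Transboundary modulus for general exponents I: potential function}, arXiv:2612.05858.

\bibitem{Nad} S.~B.~Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

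\bibitem{Nta23} D.~Ntalampekos, \emph{Rigidity and continuous extension for conformal maps of circle domains}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Nta26} D.~Ntalampekos, \emph{CNED sets and Sobolev removability}, arXiv:2612.05424.

\bibitem{OAI1} OpenAI, \emph{Koebe's circle-domain conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, \emph{Removable boundaries and rigidity of circle domains}, preprint, 2026, github.com/openai/math.

\bibitem{Raj17} K.~Rajala, \emph{Uniformization of two-dimensional metric surfaces}, Invent. Math. 207 (2017), 1301--1375.

\bibitem{Raj24} K.~Rajala, \emph{Extremal length and duality}, arXiv:2408.12027.

\bibitem{RR} K.~Rajala and M.~Romney, \emph{Reciprocal lower bound on modulus of curve families in metric surfaces}, Ann. Acad. Sci. Fenn. Math. 44 (2019), 681--692.

\bibitem{Sch} O.~Schramm, \emph{Transboundary extremal length}, J. Anal. Math. 66 (1995), 307--329.

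\end{thebibliography}

\end{document}
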